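\documentclass[aps,prd,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks[4]
\begin{document}

\title{Stable oscillating universe in massive bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed oscillating universes in massive bigravity with the general ghost-free interaction and one perfect fluid of pressure $w\rho$. For every $w>w_*=(12-7\sqrt{2/3})^{-1}\simeq0.159$, which includes radiation, we show that a set of parameters of positive measure gives an eternally oscillating universe that has no ghost or gradient instability and in which every scalar, vector and tensor mode remains bounded. The range extends below the bound $w>1/5$ known from the Einstein static universe, because the oscillation itself can stabilize the Jeans mode. The stable solutions have small amplitude. We also find dust and radiation universes with arbitrarily large $a_{\max}/a_{\min}$ that are free of ghost and gradient instabilities, and we show that for dust every such universe is Jeans unstable.
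\end{abstract}

\maketitle

\section{Introduction}

The observed cosmic acceleration has renewed interest in giving the graviton a mass. The linear theory is due to Fierz and Pauli \cite{FP}, and its generic nonlinear extensions contain a ghost \cite{BD}. A ghost-free interaction was found by de Rham, Gabadadze and Tolley \cite{dRGT}, and Hassan and Rosen made its second metric dynamical \cite{HR}. The resulting massive bigravity has a rich set of cosmological solutions \cite{cosmo}, some of which bounce or turn around \cite{CM}.

These solutions suggest that the initial singularity may be avoided. Mousavi and Darabi found Einstein static (ES) universes that are stable against homogeneous perturbations \cite{MD1}. Using the potential method applied to massive gravity in \cite{ZWY}, they later classified the evolutions of the minimal model $\beta_1=\beta_3=0$ \cite{MD2}. They found no oscillating universe with dust or radiation alone, and obtained one after adding a component with $w=-2/3$. Both works concern the background only.

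Perturbations raise three further difficulties. First, ghost and gradient instabilities exclude many bigravity cosmologies \cite{pert,FT,DF,Kon}. Second, there is the Jeans instability. In general relativity the ES universe escapes it only if the squared sound speed exceeds $1/5$ \cite{ES}. Third, a periodic background may amplify any of infinitely many modes by parametric resonance. Graham {\it et al.} treated this last problem for the simple harmonic universe of general relativity, which needs matter with $w<-1/3$ \cite{SHU}. They argued that the resonances can be avoided by discarding a small set of parameters for each harmonic, and we borrow that idea.

In this paper we keep all five interaction parameters and a single fluid, and obtain the following results.
\begin{itemize}
\item[(i)] For every $w\ge0$ there are oscillating universes with arbitrarily large $a_{\max}/a_{\min}$ and no ghost or gradient instability. For $w=0$, every oscillating universe without these instabilities is Jeans unstable.
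\item[(ii)] For every
\be\label{wstar}
w>w_*\equiv\frac{1}{12-7\sqrt{2/3}}\simeq0.159
\ee
there is a set of parameters of positive Lebesgue measure for which an oscillating universe exists, has no ghost or gradient instability, and is stable against all linear perturbations.
\end{itemize}
Statement (ii) is the main result. For $w\le1/5$ it rests on a dynamical stabilization of the lowest Jeans mode, of the kind familiar from Kapitza's pendulum \cite{Kap}. (An analogy with that pendulum was drawn for the homogeneous scale factor in \cite{Smo}.)

The paper is organized as follows. Section II gives the Friedmann equations and the types of solution that we consider. Section III reduces the perturbation equations to a form that is regular at the turning points. Sections IV and V establish (i) and (ii), respectively, and Section VI contains the conclusions.

\section{THE FRIEDMANN EQUATIONS IN MASSIVE BIGRAVITY}

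We set $M_g=1$, absorb the graviton mass into the $\beta_n$, and rescale $f_{\mu\nu}$ so that $M_f=1$. The action is \cite{HR}
\be
S_{\rm bi}=\frac12\int\!\sqrt{-g}\,R+\frac12\int\!\sqrt{-f}\,\tilde R-\int\!\sqrt{-g}\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big)+S_m[g],
\ee
where $e_n$ are the elementary symmetric polynomials. Let $\ell_\mu$ be the eigenvalues of $\sqrt{g^{-1}f}$. The interaction adds to each Einstein equation a stress tensor that is diagonal in the eigenframe, with (no sum over $\mu$)
\be\label{Tint}
T^\mu{}_\mu=-\sum_{n=0}^3\beta_ne_n(\ell_{\nu\ne\mu}),\qquad
\tilde T^\mu{}_\mu=-\frac{\sum_{n=0}^3\beta_{n+1}e_n(\ell_{\nu\neq\mu})}{\prod_{\nu\ne\mu}\ell_\nu}.
\ee
In particular $\sqrt{-g}\,T^\mu{}_\nu+\sqrt{-f}\,\tilde T^\mu{}_\nu\propto\delta^\mu_\nu$. Conservation of one of these tensors is equivalent to conservation of the other.

We consider closed universes,
\be
ds_g^2=a^2(-d\eta^2+d\Omega_3^2),\qquad ds_f^2=b^2(-c^2d\eta^2+d\Omega_3^2),
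\ee
filled with a barotropic fluid of pressure $w\rho$, so that $\rho=\lambda a^{-3(1+w)}$ with $\lambda>0$. A prime denotes $d/d\eta$. We write
\be
\cH=\frac{a'}a,\qquad A=1+\cH^2,\qquad\gamma=\frac ba,\qquad\Gamma=\beta_1+2\beta_2\gamma+\beta_3\gamma^2 .
\ee
For $\Gamma\ne0$ the Bianchi constraint reads $b'/b=c\cH$, and the two Friedmann equations are
\be\label{Fried}
\frac{3A}{a^2}=\rho+\beta_0+3\beta_1\gamma+3\beta_2\gamma^2+\beta_3\gamma^3=F(\gamma),\qquad
F\equiv\frac{\beta_1}\gamma+3\beta_2+3\beta_3\gamma+\beta_4\gamma^2 .
\ee
They determine $\rho$ as a function of $\gamma$. In cosmic time they take the form $\dot a^2+V=0$, with $V=1-a^2F/3$.

We shall use the dimensionless quantities
\begin{gather}
h=(1+w)a^2\rho,\qquad\mu=a^2\gamma\Gamma,\qquad s=\frac{\gamma}{\Gamma}\frac{d\Gamma}{d\gamma},\qquad
W=\frac\mu2(1+\gamma^{-2})-A=-\frac{a^2\gamma}{6}\frac{d\rho}{d\gamma},\nonumber\\
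\zeta=\frac{\mu(c-1)}2,\qquad\sigma=1+\frac{(c-1)s}2,\qquad B=2\sigma-1,\qquad
\tau=\frac{(c-1)(s-1)A}{W},\qquad c_S^2=\frac{1+2B+\tau}3 .\label{defs}
\end{gather}
Differentiating (\ref{Fried}) gives
\be\label{ode}
c-1=\frac h{2W},\qquad\frac{\gamma'}\gamma=(c-1)\cH,\qquad\cH'=A+\zeta-\frac h2=cA-\frac\zeta{\gamma^2},\qquad\frac{h'}h=-(1+3w)\cH ,
\ee
and then
\be\label{muW}
\mu'/\mu=(c-1+2\sigma)\cH,\qquad W'/W=(c-1+2\sigma+\tau)\cH .
\ee
Conversely, a solution of (\ref{ode}) obeys (\ref{Fried}) at all times if it does so initially.

We distinguish three properties of a solution.
\begin{itemize}
\item[(1)] \emph{Oscillating.} The functions $a,b,c$ are positive and periodic, and $a$ moves between two simple zeros of $V$.
\item[(2)] \emph{Healthy.} At all times $W>0$, $\sigma>0$ and $c_S^2>0$. The first inequality is the generalized Higuchi bound. It implies $\Gamma>0$ and $c>1$, and excludes ghosts \cite{FT,DF,Kon}. The other two exclude gradient instabilities of the vector and scalar gravitons. All three hold if $W>0$ and $s\ge1$.
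\item[(3)] \emph{Stable.} The solution is oscillating and healthy, and every mode of the linearized equations that is not homogeneous and isotropic is bounded for all $\eta$, up to gauge.
\end{itemize}
A homogeneous isotropic perturbation only changes $\lambda$ and the origin of time. It leads to a neighbouring oscillating solution, because the zeros of $V$ are simple.

\section{THE PERTURBATION EQUATIONS IN MASSIVE BIGRAVITY}

We expand in harmonics on the three-sphere and put $k^2=n(n+2)$ and $D=k^2-3$. The eigenvalues of $-\nabla^2$ are $k^2$, $k^2-1$ and $k^2-2$ for scalar, vector and tensor harmonics. The background is oscillating and healthy, and $n\ge2$ except in Case IV.

\medskip\noindent\textbf{Case I:} scalar modes\medskip

We put each metric in its own Newtonian gauge, with lapse and curvature potentials $(\Phi,\Psi)$ for $g$ and $(\phi,\psi)$ for $f$. The coordinates of $f$ are $(\eta+T,\,x^i+\nabla^iL)$. The timelike eigenvalue of $\sqrt{g^{-1}f}$ is then $\gamma c(1+\Sigma_0)$ and the spatial block is $\gamma(\delta^i_j+\Sigma^i_j)$, where
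\be\label{Sig}
\Sigma_0=\phi-\Phi+\frac{(bcT)'}{bc},\qquad
\Sigma^i_j=(\Psi-\psi+c\cH T)\delta^i_j+\nabla^i\nabla_jL,\qquad\Sigma\equiv\Sigma^i_i .
\ee
The timelike eigenvector has velocity potential $(L'-c^2T)/(c^2-1)$. By (\ref{Tint}), the interaction acts on $g$ as a medium whose enthalpy is $-2\zeta/a^2$. Its density, stress and momentum potential $q$ are given by
\be\label{q}
a^2\delta\rho_{\rm int}=\mu\Sigma,\qquad a^2\delta T^i{}_j=-\mu(c\Sigma_0+\sigma\Sigma)\delta^i_j+\mu\sigma\Sigma^i_j,\qquad
q=-\mu\frac{L'-c^2T}{c+1}.
\ee
For $f$, in its own coordinates and conformal time, one finds in the same way $b^2\delta\tilde\rho=(6\zeta\cH T-\mu\Sigma)/\gamma^2$ and $\tilde q=(2\zeta T-q)/\gamma^2$.

Let $v$ be the velocity potential of the fluid and $\Delta=a^2\delta\rho-3\cH hv$. The Poisson, momentum and trace-free Einstein equations of the two metrics are
\begin{align}
-2D\Psi&=\Delta+\mu\Sigma-3\cH q, & 2D\gamma^2\psi&=\mu\Sigma-3\cH q,\label{Pois}\\
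2(\Psi'+\cH\Phi)&=-hv-q, & 2(\psi'/c+\cH\phi)&=-\tilde q,\label{mom}\\
\Psi-\Phi&=\mu\sigma L, & \phi-\psi&=\mu\sigma L/(c\gamma^2).\label{tf}
\end{align}
The Euler equation, the continuity equation combined with (\ref{mom}), and energy conservation for the interaction read
\begin{gather}
v'+\cH v+\Phi+w\Delta/h=0,\qquad\Delta'+\cH\Delta=Dhv-\tfrac32h(q+2\zeta v),\label{fluid}\\
\mu\left[\Sigma'+c\cH(\Sigma-3\Sigma_0)\right]-k^2q+6\zeta\Psi'=0 .\label{en}
\end{gather}
This set is complete. Indeed, the time components of the Bianchi identities give $\cH$ times the two remaining trace equations, and the zeros of $\cH$ are isolated.

We substitute (\ref{Sig}) into (\ref{en}), eliminate $L'$ by (\ref{q}), and use (\ref{mom}) together with $\cH'-c\cH^2=c-\zeta/\gamma^2$. All derivatives cancel, leaving
\be\label{T}
DcT=-\tfrac32hv-\tfrac32(1+\gamma^{-2})q+k^2q/\mu+\cH\Sigma .
\ee
Now define
\be
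\chi=\gamma^2\psi,\qquad\chi_m=\frac{\Delta}{2D},\qquad E=2\chi+\mu L,\qquad Z=\mu cT-q-2\cH\chi .
\ee
Equations (\ref{Pois}) say that $\Psi=-\chi-\chi_m$ and $\mu\Sigma=2D\chi+3\cH q$. Equation (\ref{T}) and the trace of (\ref{Sig}) become
\be\label{con}
DZ=-3W(q+2\zeta v),\qquad 2W\chi=\cH Z-\mu\chi_m-\tfrac13k^2E .
\ee
The momentum equation of $f$, the two fluid equations and the expression for $q$ become, in turn,
\begin{align}
\chi'&=-\cH\chi-\sigma\cH(E-2\chi)+\tfrac12\left[q-(c-1)Z\right],\nonumber\\
v'&=-\cH v+\chi+\chi_m+\sigma(E-2\chi)-2Dw\chi_m/h,\nonumber\\
\chi_m'&=-\cH\chi_m+(c-1)\left(Wv+\tfrac12Z\right),\qquad E'=Z+(c-1)\cH E .\label{four}
\end{align}
The momentum equation of $g$ is the sum of the equations for $\chi'$ and $\chi_m'$. Differentiating the second constraint in (\ref{con}), with the help of (\ref{ode}), (\ref{muW}) and (\ref{four}), we obtain $\cH$ times the equation
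\be\label{Z}
Z'=(4\sigma+c-3+\tau)\cH Z-(c_S^2k^2+2\sigma W)E-(2\sigma+\tau)\mu\chi_m .
\ee
We may therefore solve (\ref{con}) for $q$ and $\chi$, and trade the equation for $\chi'$ for (\ref{Z}). In the variables
\be
X=a\chi_m,\qquad P=\tfrac12ahv,\qquad y=\frac{k^2aE}{3\mu},\qquad\Pi=\frac{\zeta aZ}{\mu}
\ee
we have $\tfrac12ha\chi=\cH\Pi-\zeta(X+y)$, and the scalar sector is equivalent to
\begin{align}
X'&=P+\Pi,\qquad\qquad y'=-B\cH y+\frac{k^2}{3\zeta}\Pi,\nonumber\\
P'&=\frac{h'}hP-\Big(Dw-\frac h2\Big)X-B\cH\Pi+\zeta B(X+y)+\frac{6\zeta\sigma W}{k^2}y,\nonumber\\
\Pi'&=\Big(\frac{h'}h+B\cH\Big)\Pi-\zeta(1+B+\tau)(X+y)-\zeta By-\frac{6\zeta\sigma W}{k^2}y .\label{scal}
\end{align}
These are the Euler--Lagrange equations of $\mathcal L$, where
\be\label{Lag}
h\mathcal L=X'^2+\frac{3\zeta}{k^2}\left[(y'+B\cH y)^2-2\sigma Wy^2\right]-\Big(Dw-\frac h2\Big)X^2-\zeta(X+y)\left[(1+\tau)(X+y)+2By\right].
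\ee
The system is exact in $k$ and regular at $\cH=0$. Every other scalar perturbation is a linear combination of $X,P,y,\Pi$ with smooth periodic coefficients. At large $k$ the squared speeds are $w$ and $c_S^2$. In the flat limit $c_S^2$ agrees with Eq.~(25) of \cite{Kon}.

\medskip\noindent\textbf{Case II:} tensor modes\medskip

The amplitudes $H$ and $\tilde H$ of the two metrics obey \cite{DF}
\be\label{tens}
(a^2H')'+a^2k^2H+a^2\mu\sigma(H-\tilde H)=0,\qquad(b^2\tilde H'/c)'+b^2ck^2\tilde H+a^2\mu\sigma(\tilde H-H)=0 .
\ee

\medskip\noindent\textbf{Case III:} vector modes\medskip

We take $g_{0i}=a^2N_i$, $\delta g_{ij}=0$, $f_{0i}=b^2(c\tilde N_i+L_i')$ and $\delta f_{ij}=2b^2\nabla_{(i}L_{j)}$. The momentum of the interaction is $q=-\mu(L'+c\tilde N-N)/(c+1)$, and we denote that of the fluid by $q_m$. The momentum constraints and conservation laws are
\be\label{vec0}
DN=-2(q+q_m),\qquad D\tilde N=2q/\gamma^2,\qquad(a^2q_m)'=0,\qquad(a^2q)'=\tfrac12a^2\mu\sigma DL .
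\ee
With $M=-2a^2q/D$ they give
\be\label{vec}
L'=\frac M{a^2}\left[\frac{D(c+1)}{2\mu}+1+\frac c{\gamma^2}\right]-\frac{2q_m}D,\qquad M'=-a^2\mu\sigma L .
\ee
For $q_m=0$ this is the vector equation of \cite{DF}. The vorticity of the fluid acts as a periodic force.

\medskip\noindent\textbf{Case IV:} dipole modes, $n=1$\medskip

Here $D=0$ and there are no tensor modes. For scalars the equations (\ref{tf}) are absent, and the additional freedom allows us to set $T=v=0$. Then (\ref{Pois}) gives $\delta\rho=0$ and $\mu\Sigma=3\cH q$. The Euler and continuity equations give $\Phi=\Psi'=0$, so $q=0$ by (\ref{mom}). Hence $\Sigma=L'=0$, and $\Sigma_0=0$ by (\ref{en}). What remains is a constant conformal transformation of the sphere, acting on both metrics. For vectors, (\ref{vec0}) gives $q=q_m=0$, and what remains is a common rotation. All dipole modes are therefore pure gauge.

\medskip
The systems (\ref{scal}), (\ref{tens}) and (\ref{vec}) are Hamiltonian. Their monodromy matrices, which advance a solution by one period, thus have spectra invariant under $m\mapsto1/\bar m$. This map preserves $\arg m$. Consequently, \emph{if the multipliers $m$ have pairwise distinct arguments, they are simple and lie on the unit circle}. We then call the mode \emph{elliptic}. All its solutions are bounded. For vectors this remains true with the periodic force, since $1$ is not a multiplier.

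\section{THE EVOLUTION OF A UNIVERSE WITH DUST OR RADIATION IN THE MASSIVE BIGRAVITY MODEL}

\subsection{Oscillations of large amplitude}

Let $w\ge0$ and $\gamma_*>4$, and choose
\be
\beta_0=-\gamma_*^3,\qquad\beta_1=\beta_2=0,\qquad\beta_3=1,\qquad\beta_4=-3/\gamma_* .
\ee
Then $F=3\gamma(1-\gamma/\gamma_*)$ and $\rho=F+\gamma_*^3-\gamma^3$, so the model has a Minkowski vacuum at $\gamma=\gamma_*$. On $1\le\gamma<\gamma_*$ we have $\rho>0$, $d\rho/d\gamma=3(1-\gamma^2-2\gamma/\gamma_*)<0$ and $s=2$. Any solution in this range is healthy.

We fix $\lambda$ so that $V=0$ at $\gamma=1$. Then
\be
1-V=\frac{F(\gamma)}{F(1)}\left(\frac{\rho(1)}{\rho(\gamma)}\right)^{p},\qquad p=\frac2{3(1+w)}\le\frac23 .
\ee
This function has positive slope at $\gamma=1$ and tends to zero as $\gamma\to\gamma_*$. Let $\gamma_+$ be the first point at which it returns to $1$. There $F(\gamma_+)<F(1)$, which forces $\gamma_+>\gamma_*-1$. Since $\rho/(\gamma_*-\gamma)$ is increasing, at $\gamma_+$ we have
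\be
\frac{d\ln(1-V)}{d\gamma}<\frac1{\gamma_+}-\frac{1-p}{\gamma_*-\gamma_+}<0 .
\ee
Both zeros of $V$ are simple, so the universe oscillates. Moreover $\rho(1)>\gamma_*^3$ and $\rho(\gamma_+)<3+3\gamma_*^2$, whence
\be
(a_{\max}/a_{\min})^{3(1+w)}>\gamma_*/4 .
\ee
The amplitude can be made as large as we wish, with dust or radiation alone.

\subsection{The Jeans instability of dust}

Consider any healthy oscillating universe with $w=0$, and put $\tilde y=y+(1+B+\tau)X/(3c_S^2)$. The equations that follow from (\ref{Lag}) become
\be\label{dust}
\Big(\frac{X'}h\Big)'=\left(\frac12+\frac{\zeta B^2}{3hc_S^2}\right)X-\frac\zeta h(1+B+\tau)\tilde y,\qquad
\tilde y''+c_S^2k^2\tilde y=\ldots ,
\ee
where the dots are linear in $X,X',\tilde y,\tilde y'$ with coefficients bounded in $k$. In the variables $(X,X'/h,k^{1/2}\tilde y,k^{-1/2}\tilde y')$ the two oscillators are coupled only at order $k^{-1/2}$, and each has a propagator over one period that is bounded in $k$. Two multipliers therefore tend, as $k\to\infty$, to those of the first equation with $\tilde y=0$.

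The coefficient of $X$ in that equation is positive. Its monodromy in the variables $(X,X'/h)$ then has unit determinant and both diagonal entries larger than $1$, so one multiplier exceeds $1$. Thus all scalar modes with sufficiently large $n$ grow exponentially. This completes the derivation of (i).

\section{THE STABLE OSCILLATING UNIVERSE IN THE MASSIVE BIGRAVITY MODEL}

We now fix $w>w_*$. We construct backgrounds that oscillate much faster than the Jeans time, and show that in this limit all modes are governed by one family of Hill equations. We then tune the Jeans mode $n=2$ close to a resonance and keep all other modes away from resonance.

\subsection{The background}

Let $\alpha$, $\zeta_0$ and $\delta$ be small positive numbers, and define
\be
\nu=\frac1{\zeta_0},\qquad\bar h=1+\zeta_0,\qquad\omega^2=\frac{\alpha\zeta_0}{\bar h}=\frac\alpha{1+\nu},\qquad\gamma_0^2=\frac{\delta\zeta_0}{\bar h},\qquad\gamma=\gamma_0(1+\delta x).
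\ee
We fix $\beta_1,\beta_2,\beta_3$ by requiring
\be
\Gamma=\frac{2\gamma_0(1+\delta)}{1+\gamma_0^2}\left[1+\delta x+\delta\alpha\Big(x+\frac{x^2}2\Big)\right].
\ee
As initial data we take $a=1$, $\cH=0$, $h=2\bar h$ and a small positive $x$. These fix $\lambda$ and, through (\ref{Fried}), also $\beta_0$ and $\beta_4$.

We introduce the time $d\theta=\omega(c-1)d\eta$ and write $W=\delta\hat W$, $\cH=\delta\hat\cH$ and $\ln a=\delta^2\hat a$. Then $\hat W$ is analytic in $(x,\hat\cH,\hat a,\delta)$ up to $\delta=0$, and (\ref{ode}) becomes
\be\label{scaled}
\omega x_\theta=(1+\delta x)\hat\cH,\qquad\omega\hat\cH_\theta=\Big(\frac{2A}h-1\Big)\hat W+\frac\mu{2\delta},\qquad\omega\hat a_\theta=\frac{2\hat\cH\hat W}h .
\ee
This system is also analytic at $\delta=0$. There, with $Q=1+x$,
\begin{gather}
\hat W=1+\alpha\Big(x+\frac{x^2}2\Big),\qquad s=1+\alpha Q,\qquad h=2\bar h,\qquad\frac\mu{\gamma^2}=2,\qquad\delta\,c=\frac{\bar h}{\hat W},\qquad\zeta=\frac{\zeta_0}{\hat W},\nonumber\\
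\delta\,B=\frac{\bar hs}{\hat W},\qquad\delta^2\tau=\frac{\bar h\alpha Q}{\hat W^2},\qquad2\sigma W=\bar hs,\qquad\hat\cH=\omega x_\theta ,\label{lim}
\end{gather}
and each left-hand side extends analytically to $\delta=0$. The motion reduces to
\be\label{x}
x_{\theta\theta}+x+\tfrac12x^2=0 .
\ee
Its small even solutions are $x=\sum_px_pe^{ip\Omega\theta}$, and we define the amplitude $\epsilon$ by $x_{\pm1}=12\epsilon$. The Lindstedt series converges, and its term of order $\epsilon^i$ contains only harmonics with $|p|\le i$. Also $\Omega=1+O(\epsilon^2)$ and $x_0=O(\epsilon^2)$. At leading order $(p^2-1)x_p=\frac12\sum_{0<l<p}x_lx_{p-l}$, which gives
\be\label{xp}
x_{\pm p}=12p\,\epsilon^p+O(\epsilon^{p+1}),\qquad p\ge1 .
\ee

We start (\ref{scaled}) at the maximum of this solution. At $\delta=0$ the function $\hat\cH$ has a second simple zero after half a period, and this zero persists for small $\delta$. By time reversal the exact solution is periodic, and it depends analytically on $(\nu,\delta)$. It is healthy because $W>0$ and $s>1$. Below, $\av{\cdot}$ is the average over a period in $\theta$. Equation (\ref{x}) gives $\av{\hat W}=1$ at $\delta=0$.

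\subsection{Modes of fixed wavelength}

For scalars we call $\bm U=(X,P)$ slow and $\bm V=(\xi,\Pi)$ fast, where $\xi=(X+y)/\delta$. For tensors we take $\bm U=(H,H')$ and $\bm V=(\tilde H,\tilde H'/c)$. Vectors have only the fast variables $(L,M/\delta)$. Since $d\eta/d\theta=2\delta\hat W/(\omega h)$, the relations (\ref{lim}) show that each system has the form
\be\label{block}
\bm U_\theta=\delta(\cA_{ss}\bm U+\cA_{sf}\bm V),\qquad\bm V_\theta=\cA_{fs}\bm U+\cA_{ff}\bm V,
\ee
with coefficients analytic at $\delta=0$.

Suppose that the fast oscillator is elliptic at $\delta=0$, with monodromy $\mathcal M_f$. For constant $\bm U$ it then has a unique periodic solution $\bm V=\mathcal G(\theta)\bm U$. In the variables $(\bm U,\bm V-\mathcal G\bm U)$ the full monodromy is
\be
\begin{pmatrix}1+\delta\bar\cA+O(\delta^2)&O(\delta)\\O(\delta)&\mathcal M_f+O(\delta)\end{pmatrix},\qquad
\bar\cA=\oint(\cA_{ss}+\cA_{sf}\mathcal G)\,d\theta .
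\ee
Two multipliers are close to those of $\mathcal M_f$. The other two are $1+\delta\kappa_\pm+o(\delta)$, where $\kappa_\pm$ are the eigenvalues of $\bar\cA$. Hence the mode is elliptic for small $\delta$ if \emph{the fast oscillator is elliptic and the averaged slow oscillator has positive squared frequency}. This holds uniformly for $\nu$ in any compact set on which both conditions are met.

Both conditions will be expressed through the equation
\be\label{Hill}
z_{\theta\theta}+\Lambda(1+\varkappa x)z=\Lambda,\qquad0\le\varkappa\le1 .
\ee
We denote by $\cR(\Lambda,\varkappa)$ the mean value of its periodic solution, and call $\Lambda$ elliptic if the homogeneous equation is elliptic.

\medskip\noindent\textbf{1.} Scalar modes\medskip

At $\delta=0$ the fast equations are
\be
\omega\bar h\,\xi_\theta=\hat W(P+\Pi)+\frac{k^2\hat W^2}{3\zeta_0}\Pi+\omega\bar hs\,x_\theta X,\qquad
\omega\Pi_\theta=\zeta_0\left(\frac{sX}{\hat W}-\frac{\alpha Q\xi}{\hat W^2}\right).
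\ee
We put $u=\hat W\Pi$ and $z=\alpha(\xi/\hat W-X-\omega x_\theta\Pi/\zeta_0)$. Using $\hat W_\theta=\alpha Qx_\theta$ and $\alpha x_{\theta\theta}=1-\hat W$, we find
\be\label{uz}
\omega u_\theta=\zeta_0(X-Qz),\qquad\zeta_0z_\theta=\omega(P+\Lambda^S_nu),\qquad\Lambda_n^S=1+\frac{k^2\nu}3 .
\ee
Thus $z$ obeys (\ref{Hill}) with $\varkappa=1$ and with the source multiplied by $X$. On the periodic solution, $\av z=\cR X$, $\av{Qz}=X$ and $\av u=-P/\Lambda_n^S$.

The slow equations at $\delta=0$ are
\be
\hat WX'=\hat WP+u,\qquad
\hat WP'=-(Dw-\bar h)\hat WX+\zeta_0\bar hs\left(X+\frac z\alpha-\frac{3X}{k^2}\right).
\ee
As $d\eta\propto\hat Wd\theta$, they average to $X'=(1-1/\Lambda_n^S)P$ and $P'=-J_nX$, with
\be\label{J}
J_n=Dw-\bar h-\zeta_0\bar h\left[1+\Big(1-\frac3{k^2}\Big)\av s\right]-\frac{\zeta_0\bar h}\alpha\,\cR(\Lambda_n^S,1).
\ee
The slow condition is $J_n>0$. Note that $D=5$ for $n=2$ and $D\ge12$ for $n\ge3$. On the static solution $\epsilon=0$ we have $\cR=1$, so $J_2<0$ whenever $w\le1/5$. Stability in that range requires a negative $\cR$.

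\medskip\noindent\textbf{2.} Tensor modes\medskip

At $\delta=0$ the second equation in (\ref{tens}) gives $\omega^2(H-\tilde H)_{\theta\theta}+(k^2+s)(H-\tilde H)=k^2H$. Up to the normalization of the source, this is (\ref{Hill}) with
\be
\Lambda_n^T=\frac{(k^2+1+\alpha)(1+\nu)}\alpha,\qquad\varkappa=\frac\alpha{k^2+1+\alpha}.
\ee
Its average gives $\av{s(H-\tilde H)}=k^2(H-\av{H-\tilde H})$. Since $\hat W\mu\sigma=\zeta_0s$, the slow oscillator has the squared frequency
\be\label{JT}
k^2\left[1+\zeta_0-\frac{\zeta_0k^2}{k^2+1+\alpha}\cR(\Lambda_n^T,\varkappa)\right].
\ee
This is positive if $\zeta_0<1$ and $\cR\le2$.

\medskip\noindent\textbf{3.} Vector modes\medskip

At $\delta=0$ the unforced equation (\ref{vec}) becomes $\omega^2L_{\theta\theta}+\frac14(k^2+1)sL=0$. This is the homogeneous form of (\ref{Hill}) with
\be
\Lambda_n^V=\frac{(k^2+1)(1+\alpha)(1+\nu)}{4\alpha},\qquad\varkappa=\frac\alpha{1+\alpha}.
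\ee

\subsection{The resonances}

We need two properties of (\ref{Hill}). Fix an integer $j\ge2$ and a number $0<d<1$. Then the following hold for small $\epsilon$.
\begin{itemize}
\item[(a)] Apart from a set of measure at most $C\epsilon^{2j+1}$, with $C$ independent of $\varkappa$, every $\Lambda\ge(j+\frac14)^2$ is elliptic and has $\cR\le1+d$.
\item[(b)] For $\varkappa=1$ there are numbers $\Lambda_j=j^2+O(\epsilon)$, $r_j\simeq{\rm const}\times\epsilon^{2j}>0$ and $0<G_j<1$ with the following property. For $G$ in any fixed compact subinterval of $(G_j,1)$, the value $\Lambda=\Lambda_j(1-Gr_j)$ is elliptic and has $\cR=1-1/G+O(\epsilon^2)$. The number $G_j$ is independent of $\epsilon$, and $G_j\to\sqrt{2/3}$ as $j\to\infty$.
\end{itemize}
The fact that the $m$th instability interval has width $O(\epsilon^m)$ is classical for Mathieu-type equations \cite{LK,Arn} and has been extended to Hill equations driven by a nonlinear oscillator \cite{MP}. We include the argument, since we need both uniformity and the leading coefficient.

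\medskip\noindent\textbf{1.} Widths and residues\medskip

Write $Q=1+\varkappa x=\sum Q_pe^{ip\Omega\theta}$. Because $Q$ is even, a positive $\Lambda$ is elliptic unless it lies in one of a sequence of closed intervals, called gaps \cite{MW}. The $m$th gap is bounded by the eigenvalues $\Lambda_e$ and $\Lambda_o$ of an even and an odd eigenfunction, both branching from the Fourier index $p_0=m/2$. Their Fourier coefficients $z_p$ and $\tilde z_p$, with $p-p_0\in\mathbb Z$, obey
\be\label{Four}
\frac{\Omega^2p^2}{\Lambda_e}z_p=\sum_{l>0}(Q_{p-l}+Q_{p+l})z_l+Q_pz_0,\qquad
\frac{\Omega^2p^2}{\Lambda_o}\tilde z_p=\sum_{l>0}(Q_{p-l}-Q_{p+l})\tilde z_l .
\ee
The term with $z_0$ is absent for odd $m$. We normalize $z_{p_0}=\tilde z_{p_0}=1$. Each order in $\epsilon$ shifts the index by at most one, so $z_p$ and $\tilde z_p$ are $O(\epsilon^{|p-p_0|})$ for $p\ge0$. Multiplying the two equations by $\tilde z_p$ and $z_p$, subtracting and summing, we obtain
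\be\label{gap}
\Omega^2\Big(\frac1{\Lambda_e}-\frac1{\Lambda_o}\Big)\sum_{p>0}p^2z_p\tilde z_p=2\sum_{p,l>0}Q_{p+l}z_l\tilde z_p+z_0\sum_{p>0}Q_p\tilde z_p .
\ee
Every term on the right is $O(\epsilon^m)$, and so is the width of the gap.

Next, let $\varphi_i$ be the even periodic eigenfunctions, with eigenvalues $\Lambda_i\simeq i^2$ and $\av{Q\varphi_i^2}=1$. Put $r_i=\av{\varphi_i}^2$, which is $O(\epsilon^{2i})$. We expand the periodic solution of (\ref{Hill}) in the $\varphi_i$, and use $\Lambda_0=0$ and Parseval's identity $\sum_{i\ge0}r_i=\av{1/Q}$. This gives
\be\label{R}
\cR=\av{1/Q}+\sum_{i\ge1}\frac{r_i\Lambda_i}{\Lambda-\Lambda_i}.
\ee

To make these estimates uniform we use the Liouville transformation. The independent variable is taken proportional to $\int\sqrt Q\,d\theta$, with period $2\pi$, and the unknown is $Q^{1/4}z$. The eigenvalue problem becomes a Schr\"odinger problem with an even potential that is analytic in $\epsilon$ and vanishes at $\epsilon=0$. On a complex disc $|\epsilon|\le\epsilon_0$, independent of $\varkappa$, this potential is smaller than $1/20$.

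In each of the four classes (even or odd, periodic or antiperiodic) the unperturbed eigenvalues are simple and at least $1$ apart. On the whole disc, therefore, the eigenvalues are analytic and move by at most $1/20$, and the eigenprojections are analytic and uniformly bounded \cite{Kato}. The signed widths $\Lambda_e-\Lambda_o$ and the $r_i$ are thus bounded analytic functions, with a common bound. By the Schwarz lemma,
\be\label{Schw}
|\Lambda_e-\Lambda_o|\le C(\epsilon/\epsilon_0)^m,\qquad r_i\le C(\epsilon/\epsilon_0)^{2i},
\ee
with $C$ independent of $m$, $i$ and $\varkappa$.

To obtain (a), we remove the gaps with $m\ge2j+1$ and the intervals $|\Lambda-\Lambda_i|\le2^ir_i\Lambda_i/d$ with $i>j$. By (\ref{Schw}) their total length is $O(\epsilon^{2j+1})$. On the rest of the half-line, the terms $i>j$ in (\ref{R}) add up to at most $d/2$, and the other terms add up to $1+O(\epsilon^2)$.

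\medskip\noindent\textbf{2.} The window below a gap\medskip

Now let $\varkappa=1$ and $p_0=j$. For $1\le p\le j$, both $z_p$ and $\tilde z_p$ equal $\hat z_p\epsilon^{j-p}$ at leading order, with $\hat z_j=1$. By (\ref{xp}) and (\ref{Four}),
\be\label{rec}
(p^2-j^2)\hat z_p=12j^2Y_p,\qquad Y_p\equiv\sum_{p<l\le j}(l-p)\hat z_l .
\ee
Note that $Y_0=\sum l\hat z_l$ and $Y_0-Y_1=\sum\hat z_l$. The even equation with $p=0$ gives $z_0\simeq-24Y_0\epsilon^j$. Hence
\be
r_j\simeq288Y_0^2\epsilon^{2j},\qquad
\frac{\Lambda_o-\Lambda_e}{j^2}\simeq\left[48(Y_0-Y_1)Y_0-288Y_0^2\right]\epsilon^{2j},
\ee
where the second relation is (\ref{gap}).

Since $\hat z_p=Y_{p-1}-2Y_p+Y_{p+1}$, equation (\ref{rec}) is a three-term recurrence with $Y_j=0$ and $Y_{j-1}=1$. The ratios $t_p=-Y_p/Y_{p-1}$ obey
\be
t_j=0,\qquad t_p=\left(\frac{12j^2}{j^2-p^2}-2-t_{p+1}\right)^{-1},\qquad1\le p<j .
\ee
By induction $0\le t_p\le1/9$, and no $Y_p$ with $p<j$ vanishes. Each step is a contraction by a factor of at most $1/81$. As $j\to\infty$ at fixed $p$, the step tends to $t\mapsto1/(10-t)$. Therefore $t_1\to5-2\sqrt6$, the fixed point of this map. With $\Lambda_e=\Lambda_j$ we conclude that
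\be
\Lambda_j-\Lambda_o=r_j\Lambda_j\left[G_j+O(\epsilon)\right],\qquad G_j=\frac{5-t_1}6\;\longrightarrow\;\sqrt{\frac23}.
\ee
For $G_j<G<1$ the point $\Lambda_j(1-Gr_j)$ lies just below the gap, so it is elliptic. The $j$th term in (\ref{R}) equals $-1/G$, and the other terms add up to $1+O(\epsilon^2)$. This proves (b).

The essential point is that $G_j<1$. The interval in which the response $\cR$ is negative is wider than the interval of parametric instability.

\subsection{Modes of short wavelength}

The limit $\delta\to0$ of Sec.~V\,B is not uniform in $n$, so large $n$ must be treated separately. We fix $\alpha$, $\epsilon$ and a compact interval $I$ of values of $\nu$, and consider the rectangle $I\times[\delta_0,2\delta_0]$. We shall show the following.
\begin{itemize}
\item[(c)] There are constants $C$ and $k_0$, independent of small $\delta_0$, such that for each $k\ge k_0$ the scalar, vector and tensor modes are elliptic outside a fraction $Ck^{-3/2}$ of the rectangle.
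\end{itemize}

We use the rescaled variables
\begin{align}
\text{scalar:}&\quad\bm U=h^{-1/2}\big(k\sqrt w\,X,\;P-h'X/2h\big),&&\bm V=(\xi,\,k\Pi),\nonumber\\
\text{tensor:}&\quad\bm U=\big(kaH,\;(aH)'\big),&&\bm V=(k\tilde H,\,\tilde H'/c),\nonumber\\
\text{vector:}&&&\bm V=(L,\,kM/\delta).\label{norm}
\end{align}
We also rescale $\theta$ so that the period is $2\pi$. Substitution into (\ref{scal}), (\ref{tens}) and (\ref{vec}) gives a coefficient matrix $k\cA_1+\cA_0+O(1/k)$ with three properties.

First, its slow rows carry a factor $\delta$. Second, the slow--slow block of $\cA_0$ vanishes. Third, $\cA_1$ is block diagonal. Its slow block is $\delta\omega_s\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and its fast block is off-diagonal with eigenvalues $\pm i\omega_f$, where $\omega_s$ and $\omega_f$ are positive. At $\delta=0$, and before the rescaling of $\theta$,
\be\label{speeds}
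\omega_f^2=\frac{\nu Q}3,\qquad\frac{1+\nu}\alpha,\qquad\frac{(1+\nu)s}{4\alpha}
\ee
for scalars, tensors and vectors, respectively. Here and below, $O(\cdot)$ estimates of coefficients also hold for their derivatives in $\theta$, $\nu$ and $\delta$.

We diagonalize $\cA_1$ by a periodic transformation that is constant on the slow block. Its eigenvalues $e_a$ are then uniformly separated, except for the two slow ones. A change of variables $1+\mathcal C/k$, with $\mathcal C_{ab}=-(\cA_0)_{ab}/(e_a-e_b)$ for the separated pairs and zero otherwise, removes the off-diagonal terms of order one. A second change of the same kind removes those of order $1/k$, except within the slow block. The slow rows of both transformations differ from those of the identity by terms with a factor $\delta$, so the first property is preserved.

We are left with a diagonal matrix, slow--slow entries $O(\delta/k)$, and a remainder $O(k^{-2})$ whose slow rows are $O(\delta k^{-2})$. Integrated over a period, the diagonal entries have bounded real parts. Their imaginary parts are $\pm\phi_s$ and $\pm\phi_f$, with
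\be
\phi_s=\delta k\oint\omega_s\,d\theta+O(\delta/k),\qquad\phi_f=k\oint\omega_f\,d\theta+O(1).
\ee
Fix a small constant $\kappa_0$ such that $\phi_s<1$ whenever $\delta_0k<\kappa_0$. There are two cases.

If $\delta_0k<\kappa_0$, Duhamel's formula shows that the monodromy is the exponential of the integrated diagonal, up to an error $O(k^{-2})$ whose slow rows are $O(\delta/k)$. The two slow Gershgorin discs have radius $O(\delta/k)$ and an angular separation of order $\delta k$. For large $k$ they therefore lie in disjoint angular sectors.

If $\delta_0k\ge\kappa_0$, we make a third change of variables to remove the off-diagonal slow entries. Its size is $O(\delta/k)/(\delta k)=O(k^{-2})$. All errors in the monodromy are then $O(k^{-2})$.

We now discard the parameters for which $2\phi_f$ or $\phi_f\pm\phi_s$ lies within $k^{-3/2}$ of $2\pi\mathbb Z$. By (\ref{speeds}) these phases are monotonic in $\nu$, with derivatives of order $k$. The discarded fraction of $I$ is thus $O(k^{-3/2})$. In the second case we also discard the parameters for which $2\phi_s$ lies within $k^{-3/2}$ of $2\pi\mathbb Z$. Since $\partial_\delta\phi_s$ is of order $k$, the discarded values of $\delta$ have measure at most $C(1+k\delta_0)k^{-5/2}$. This is $O(\delta_0k^{-3/2})$, because $k\delta_0\ge\kappa_0$.

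For the remaining parameters all Gershgorin discs lie in disjoint angular sectors. Each disc contains one multiplier, so the mode is elliptic. This proves (c).

For fixed admissible parameters and large $k$, the separation $k^{-3/2}$ is much larger than the error $k^{-2}$. The eigenvectors of the monodromy are then close to the coordinate vectors. Hence the bound on the variables (\ref{norm}), in terms of their initial values, is independent of $n$.

\subsection{The choice of parameters}

We look for numbers $S>0$, $0<d<1$ and $\sqrt{2/3}<G_-<G_+<1$ such that
\be\label{ineq}
12w-1-S(1+d)>0,\qquad5w-1+S\Big(\frac1{G_+}-1\Big)>0 .
\ee
In the limiting case $d=0$, $G_+=\sqrt{2/3}$ and $S=12w-1$, the second expression equals $(12w-1)\sqrt{3/2}-7w$. This is positive exactly when $w>w_*$. By continuity, (\ref{ineq}) can be satisfied. We now fix the remaining parameters in the order $j$, $\epsilon$, $n_0$, $\delta_0$.

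\medskip\noindent\textbf{1.} The order of the resonance\medskip

Let $\nu_j=3(j^2-1)/8$, so that $\Lambda_2^S=j^2$ at $\nu=\nu_j$. Let $\alpha=(1+\nu_j)/(S\nu_j^2)$, so that $\zeta_0\bar h/\alpha=S$ there. Both $\alpha$ and $\zeta_0$ are $O(j^{-2})$. For $\nu$ near $\nu_j$, equation (\ref{J}) becomes
\be\label{J2}
J_n=Dw-1-\frac{\zeta_0\bar h}{\alpha}\,\cR+O(j^{-2}),
\ee
uniformly in $n$. We take $j$ so large that $G_j<G_-$ and that the last term is smaller than half of each margin in (\ref{ineq}). We also require that, near $\nu_j$, all the numbers $\Lambda_n^S$, $\Lambda_n^T$, $\Lambda_n^V$ other than $\Lambda_2^S$ exceed $(j+\frac14)^2$. This holds for large $j$, because $\Lambda_3^S\simeq15j^2/8$ while $\Lambda_n^T$ and $\Lambda_n^V$ are at least of order $j^4$.

\medskip\noindent\textbf{2.} The amplitude\medskip

Let $I$ be the interval of $\nu$ on which $\Lambda_2^S=\Lambda_j(1-Gr_j)$ with $G_-\le G\le G_+$. Its length is of order $\epsilon^{2j}$, and it shrinks to $\nu_j$ as $\epsilon\to0$. By (b), (\ref{ineq}) and (\ref{J2}), the scalar mode $n=2$ meets both conditions of Sec.~V\,B throughout $I$ when $\epsilon$ is small.

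For every other mode, $\Lambda$ is an affine function of $\nu$ with slope at least $k^2/4$, and $\varkappa$ does not depend on $\nu$. By (a), the values of $\nu$ for which any of these modes fails to be elliptic with $\cR\le1+d$ have measure at most
\be
C\epsilon^{2j+1}\sum_{n\ge2}\frac{12}{n(n+2)} .
\ee
We fix $\epsilon$ so small that this is less than $|I|/4$. There is then a compact set $K\subset I$, with $|K|\ge|I|/2$, that avoids these values. By (\ref{JT}), (\ref{ineq}) and (\ref{J2}), every mode meets both conditions of Sec.~V\,B on $K$.

\medskip\noindent\textbf{3.} The period\medskip

We choose $n_0$ so large that (c) applies for $n>n_0$ and $\sum_{n>n_0}Ck^{-3/2}<1/4$. We then choose $\delta_0$ so small that (c) holds and the finitely many modes with $2\le n\le n_0$ are elliptic on $K\times[\delta_0,2\delta_0]$. On at least a quarter of the rectangle $I\times[\delta_0,2\delta_0]$, all modes with $n\ge2$ are now elliptic. The dipoles are pure gauge, so the universe is stable.

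\medskip\noindent\textbf{4.} The full parameter space\medskip

Finally, let $\bm b(\nu,\delta)=(\beta_0,\dots,\beta_4,\lambda)$ denote the parameters constructed above, and replace them by $\bm b(\nu,\delta)+\bm e$ with a small constant $\bm e\in\mathbb R^6$. The zeros of $V$ are simple and $W>0$. A healthy oscillating solution therefore persists, and depends smoothly on $(\nu,\delta,\bm e)$ over the compact rectangle.

The finitely many modes with $n\le n_0$ remain elliptic. The structure in $k$ used for (c) is unchanged, and the estimates involve only finitely many derivatives of the coefficients. They persist with slightly larger constants, since $\delta_0$ is now fixed. For every small $\bm e$, a subset of the rectangle of positive area thus gives stable universes. By Fubini's theorem, some point $(\nu,\delta)$ gives stable universes for a set of $\bm e$ of positive measure. This completes the derivation of (ii).

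\section{Conclusions}

The oscillating universe of minimal massive bigravity found in \cite{MD2} needs a component with $w=-2/3$. With the general interaction no such component is needed. Dust or radiation alone supports oscillations of any amplitude that are free of ghost and gradient instabilities throughout the cycle.

Full linear stability is more demanding, and dust never achieves it. For every $w>w_*\simeq0.159$, however, a set of parameters of positive measure gives a nonsingular periodic universe in which all scalar, vector and tensor modes stay bounded. For $w_*<w\le1$, and in particular for radiation, the fluid obeys all the standard energy conditions. For $w_*<w\le1/5$ the stability is a consequence of the oscillation. The Jeans mode, which is unstable on the static limit of our family, drives the scalar graviton slightly below a resonance, and the response supplies a restoring force. The number $w_*$ follows from the ratio $\sqrt{2/3}$ between the width of the parametric instability and the width of the range in which this response is restoring.

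The stable solutions are finely tuned. They lie close to the Higuchi bound, and $a_{\max}/a_{\min}-1$ is of order $\delta^2$. We have not shown that the large oscillations of Sec.~IV avoid parametric resonance, nor that $w_*$ is optimal, so the range $0<w\le w_*$ remains open. Nonlinear and quantum stability also lie beyond the present analysis.

\end{document}
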